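\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\ZZ}{\mathbb{Z}}

\title{A hardness theorem for tribone tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Kim and Propp showed that the Conway-Lagarias invariant determines which benzels can be tiled by tribones. We show that deciding whether a region in the hexagonal grid can be tiled by tribones is NP-complete, even when the region has no holes and is convex in all three directions of the grid. The same method shows that tiling simply connected regions in the square grid by the skew tetromino is NP-complete, which answers a question of Pak and Yang.
\end{abstract}

\section{Introduction} \label{sec-intro}

A {\em tribone}, or {\em bone}, is a straight row of three cells in the hexagonal grid. The question of which regions can be tiled by bones lies at the origin of the theory of tiling groups. Conway and Lagarias~\cite{CoLa} used an invariant of the boundary of a region to prove that no triangle can be tiled by bones. Thurston~\cite{Thur} recast their argument geometrically, and in the same article used the method to give fast and complete tileability tests for dominoes and lozenges in simply connected regions. Kenyon and Kenyon~\cite{KeKe} did the same for a horizontal and a vertical bar, which is essentially the tribone problem with one orientation forbidden, and R\'emila~\cite{Rem} treated any two rectangles.

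With all three orientations allowed, complete answers have been found for special families of regions. Kim and Propp~\cite{KiPr} showed that one of the roughly hexagonal regions called benzels can be tiled by bones exactly when its Conway-Lagarias invariant vanishes. One might hope for a criterion that covers all simply connected regions, or at least all {\em convex} ones. Here we call a connected region convex if it meets every line of adjacent cells, in each of the three directions, in an interval. Triangles and benzels are convex, and convex regions are simply connected.

We show that no efficient criterion exists unless $\mathrm{P}=\mathrm{NP}$. The method also applies to the skew tetromino (the S or Z shape), which Propp~\cite{Pro1} studied as a square-grid counterpart of the tribone. Our main results (Theorems 3 and 4 below) are these:

\begin{center}
\fbox{\parbox{330pt}{
It is NP-complete to decide whether a convex region can be tiled by tribones. It is NP-complete to decide whether a simply connected region can be tiled by skew tetrominoes.
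}}
\end{center}

\noindent
Regions are given as lists of cells, and tiles may be rotated and reflected unless we say otherwise.

For regions with holes, many small tiles are known to give NP-complete problems~\cite{BNRR,MoRo,HINSU,ADDLZ}. The holes serve to separate the wires of a circuit. For simply connected regions, Pak and Yang~\cite{PaYa1} proved NP-completeness for translates of a specially built set of 23 polyominoes, and Yang and Zhang~\cite{YaZh} lowered the number to eight. In~\cite{PaYa2} Pak and Yang proved hardness for a single tile in contractible regions of three-dimensional space, and left open the problem of finding a single tile for which the planar simply connected problem is NP-complete. Theorems 3 and 4 solve that problem in the hexagonal grid and in the square grid. Along the way we find that three hexominoes suffice if only translations are allowed, and that tribone tilings of convex regions are not connected by any finite set of local moves.

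Our reduction is from bin packing and uses no circuits. We sweep across a tiling from left to right and record the colors of the cells along the advancing front as a word. (This is the usual transfer-matrix point of view; compare the treatment of straight trimers in the square grid in~\cite{GDJ}.) If one color occurs only once in the word, it behaves like a courier who travels among depots and can carry one unit of goods at a time. The boundary of the region can prescribe that $m$ couriers, each with a time limit, must move $m+1$ units from the first depot to the last. Every stretch of road between neighboring depots then has to be retraced by somebody, and sharing out those stretches is a bin packing problem.

Section~\ref{sec-words} turns tilings into sequences of words. Section~\ref{sec-regions} builds convex regions that impose time limits (Theorem 1). Section~\ref{sec-pack} encodes bin packing and shows that a packing allows the limits to be met, and section~\ref{sec-courier} proves the converse (Theorem 2). Section~\ref{sec-hard} draws the conclusions for tribones (Theorem 3). Sections~\ref{sec-skew} and~\ref{sec-construct} treat the skew tetromino (Theorem 4). The only outside result that the proofs use is the strong NP-completeness of bin packing.

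\section{Bones, frontiers, and words} \label{sec-words}

In this section we describe bone tilings by rewriting rules.

Label the cells of the hexagonal grid by pairs $(x,y)\in\ZZ^2$ with $x\equiv y$ mod 2, so that the neighbors of $(x,y)$ are $(x\pm2,y)$ and $(x\pm1,y\pm1)$. We call $x$ the {\em column} and $y$ the {\em row}. A bone centered at $(x,y)$ is {\em horizontal}, {\em rising}, or {\em falling} according to whether its other cells are $(x,y)\pm(2,0)$, $(x,y)\pm(1,1)$, or $(x,y)\pm(1,-1)$. Rising and falling bones are {\em slanted}.

Consider a region whose $y$th row consists of the cells with $\ell_y\le x<r_y$, where $\ell_y\equiv r_y\equiv y$ mod 2. If an initial segment of every row has been covered, the {\em frontier} is the vector whose $y$th entry is the column of the first uncovered cell in row $y$. We always list entries from bottom to top. Laying a bone against the frontier is one of the following {\em steps}:
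\begin{itemize}
\item[(H)] add 6 to one entry;
\item[(R)] replace consecutive entries $(x-1,x,x+1)$ by $(x+1,x+2,x+3)$;
\item[(F)] replace consecutive entries $(x+1,x,x-1)$ by $(x+3,x+2,x+1)$.
\end{itemize}
A sequence of steps leading from $\ell$ to $r$ gives a tiling.

Every tiling arises in this way. To see this, order its bones by the columns of their centers. Among bones centered in one column, take the rising bones from top to bottom and the falling bones from bottom to top. Suppose that bones $P$ and $P'$, centered in columns $x$ and $x'$, meet a common row, with $P$ on the left. The last cell of $P$ in that row has column at least $x-1$, the first cell of $P'$ has column at most $x'+1$, and these columns differ by at least 2. Hence $x'\ge x$. If $x'=x$, the two cells are ends of slanted bones, and either both bones are rising with $P$ the higher or both are falling with $P$ the lower. In all cases $P$ precedes $P'$, so the bones can be laid in this order.

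The {\em word} of a frontier is obtained by writing $a$, $b$, or $c$ for each entry congruent to 1, 2, or 0 mod 3. Step (H) does not change the word. Steps (R) and (F) act on three consecutive letters by the following {\em moves}:
\begin{equation}\label{eq-moves}
abc\xrightarrow{\;0\;}cab\xrightarrow{\;1\;}bca\xrightarrow{\;1\;}abc,
\qquad
cba\xrightarrow{\;0\;}bac\xrightarrow{\;1\;}acb\xrightarrow{\;1\;}cba .
\end{equation}
The number over an arrow is the {\em cost} of the move. It is 1 exactly when $a$ and $b$ change order.

Since a move permutes three distinct letters, we may regard letters as tokens that travel from row to row. Two tokens bearing the same letter never pass one another. The frontier entry in a token's row is its {\em clock}. In step (R) or (F), the token with clock $x+1$ jumps over the other two and keeps its clock, while the other two clocks advance by 3. The moves in which $c$ jumps are the two moves of cost 0. Therefore {\em a move advances the clock of its $c$ by three times its cost}. No clock ever decreases.

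\section{Regions that keep time} \label{sec-regions}

Our goal in this section is to build a convex region whose tilings carry out $m$ rounds of moves, each of limited cost (see Theorem 1 at the end of the section).

Let $u$ and $u'$ be words of length $N$ in the letters $a,b$, having the same number of $b$'s. A {\em schedule} with $m$ rounds consists of words $u=u_0,u_1,\dots,u_m=u'$ together with, for each $k$, a sequence of moves (round $k$) leading from $abc\,u_{k-1}$ to $u_k\,abc$. The cost of a round is the sum of the costs of its moves.

Fix $W\ge4$ with $W\equiv N$ mod 2. Our region has rows $1,\dots,N+3m$. Its left frontier $\ell$ will have word $(abc)^m u$, and its right frontier $r$ will have word $u'(abc)^m$. For $1\le k\le m$ put $y_k=3(m-k)+3$. Call rows $y_k-2,y_k-1,y_k$ the $k$th {\em entrance}, and call the three rows lying $N$ higher the $k$th {\em exit}. The $N+3$ rows from the $k$th entrance through the $k$th exit form the $k$th {\em window}.

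Let $t_k$ be the least multiple of 3 that is at least $k(3W+30)$ and has the parity of $y_k$. Then $t_{k+1}\ge t_k+3W+25$. On the $k$th entrance let $\ell$ take the values
$$(t_k+10,\;t_k+5,\;t_k),$$
and on the $k$th exit let $r$ take these values plus $3W$. The other entries of $\ell$ and $r$ are prescribed mod 6 by their rows and letters. Choose the other entries of $\ell$ from the bottom up, each as large as possible subject to $\ell_y<\ell_{y-1}$. Choose those of $r$ from the top down, each as small as possible subject to $r_y>r_{y+1}$. Call the resulting region $R(u,u',m,W)$.

Both $\ell$ and $r$ are strictly decreasing, and $\ell_y<r_{y+1}$. So consecutive rows touch. Along a rising or falling line of cells, $x-\ell_y$ and $x-r_y$ are weakly increasing functions of $y$, so such a line meets the region in an interval. Thus the region is convex.

Suppose the region has a tiling, and lay the bones in the order of section~\ref{sec-words}. The $k$th $c$ from the top starts in the $k$th entrance with clock $t_k$ and finishes in the $k$th exit with clock $t_k+3W$. Let round $k$ consist of the moves involving this token. They have total cost at most $W$, and their bones lie in columns $t_k-2$ through $t_k+3W+2$. These ranges of columns are disjoint, so the rounds happen one after another.

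Rows below the $k$th window begin at column $t_{k+1}$ or later, and rows above it end before column $t_{k-1}+3W+10$. So round $k$ affects only the $k$th window. In particular no earlier round affects the $k$th entrance, and no later round affects the $k$th exit. The word of the window therefore begins with $abc$ before round $k$ and ends with $abc$ after it, and we have a schedule.

Conversely, suppose we have a schedule in which every round costs at most $W-4$. We realize the rounds in turn. At the start of round $k$ all entries in the window will be at most $t_k+10$. Apply (H) twice to the $c$ in the entrance. Writing $t$ for the clock of this $c$, we now have
\begin{equation}\label{eq-behind}
\mbox{every entry in the window is at most $t+2$.}
\end{equation}
To make a move we need its three entries to be consecutive integers, one of which is $t$. Each required value is at least $t-2$ and agrees mod 6 with the present entry. By~\eqref{eq-behind} it is therefore at least the present entry, and we can reach it by steps (H). After the step (R) or (F) the three entries are again consecutive, so~\eqref{eq-behind} still holds.

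At the end of the round $t\le t_k+12+3(W-4)=t_k+3W$. By the same congruence argument, steps (H) complete the rows of the $k$th exit. The other entries in the window are less than $t_{k+1}$, as the next round requires. After round $m$, steps (H) complete the remaining rows in the same way. We have proved:

\bigskip

{\bf Theorem 1}: The region $R(u,u',m,W)$ is convex. If it can be tiled by bones, then there is a schedule in which every round costs at most $W$. If there is a schedule in which every round costs at most $W-4$, then it can be tiled by bones.

\section{From a packing to a schedule} \label{sec-pack}

An instance of {\em bin packing} consists of positive integers $p_1,\dots,p_n$, $m$, and $B$. A {\em packing} assigns each item $g\in\{1,\dots,n\}$ to one of $m$ bins so that the sizes $p_g$ in each bin sum to at most $B$. Deciding whether a packing exists is NP-complete even if all the numbers are written in unary~\cite{GaJo}.

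Given an instance, put
$$S=p_1+\dots+p_n,\qquad M=2m(S+2B+3),\qquad K=200nM,\qquad L_g=Kp_g .$$
(Any larger even $K$ would serve equally well.) Let
$$u=a^2\,b\,a^{L_1}\,b\,a^{L_2}\,b\cdots b\,a^{L_n}\,b\,a^2,$$
a word of length $N=SK+n+5$. Number its $b$'s from 0 to $n$, and call the stretch between the $b$'s numbered $g-1$ and $g$ {\em gap} $g$. Obtain $u'$ from $u$ by moving the first $b$ one place to the left and the last $b$ one place to the right. Finally put
$$W=N+(2B+1)K,\qquad W^*=(S+2B+\tfrac32)K,$$
so that $W\equiv N$ mod 2 and $W\le W^*$.

We now show that a packing gives a schedule whose rounds cost at most $W-4$. Write $z=abc$ and $\bar z=cba$. Single moves of cost 1 give $za\to az$ and $a\bar z\to\bar za$. At cost 3 we have $zb\to bz$ and $b\bar z\to\bar zb$:
\begin{gather*}
abcb\to cabb\to bcab\to bbca\to babc,\\
bcba\to bbac\to bacb\to acbb\to cbab.
\end{gather*}
So $z$ can travel to the right through any word in $a$ and $b$, and $\bar z$ can travel to the left. The identity $z\,ba=ab\,\bar z$ lets the traveler turn around. This makes possible a {\em detour}
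$$ab\,a^L\,z\,ba\;=\;ab\,a^{L+1}b\,\bar z
\;\longrightarrow\;ab\,\bar z\,a^{L+1}b\;=\;z\,b\,a^{L+2}b
\;\longrightarrow\;b\,a^{L+2}\,z\,b$$
of cost $2L+9$. Its effect on the word through which $z$ is traveling is
\begin{equation}\label{eq-detour}
ab\,a^L\,ba\;\longrightarrow\;b\,a^{L+2}\,b,
\end{equation}
that is, the $b$'s at the two ends of a gap each move one place outward.

In round $k$, let $z$ travel from the left end of the word to the right end. For each item $g$ in bin $k$, make one detour on reaching the right end of gap $g$. A gap always has length at least $L_g-2$, and until its own detour it has length at most $L_g$. So the detours are all possible, and the round costs at most
$$N+2(n+1)+2BK+9n\le W-4.$$
Over the $m$ rounds each gap gets exactly one detour. The displacements of the interior $b$'s cancel, and the final word is $u'$.

\section{Couriers and depots} \label{sec-courier}

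In this section we show that no schedule can do much better than the ones just described. We isolate the properties that the argument needs, since we will use it again for tetrominoes.

A {\em delivery} consists of $m$ rounds. In each round a {\em courier} and $n+2$ {\em parcels} stand in a linear order, and each of them has an integer {\em address}. The round is a sequence of moves of nonnegative cost, each involving the courier and one parcel. We require the following.
\begin{itemize}
\item[(D1)] Parcels keep their relative order. The parcel involved in a move is next to the courier in the linear order, both before and after the move. No other parcel changes its address or its side of the courier.
\item[(D2)] If $s$ is the address of the parcel involved in a move and $\gamma$ is the address of the courier, then $s-\gamma+1$ is 0 or 1 and is unchanged by the move.
\item[(D3)] If consecutive moves all involve one parcel and change its address by a total of $D$, they cost at least $|D|-2$.
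\item[(D4)] A round begins with the courier just after the first parcel and ends with the courier after the last parcel. In both cases that parcel has the same address as the courier. The addresses of the other $n+1$ parcels at the end of a round are the addresses of the other $n+1$ parcels at the beginning of the next.
\item[(D5)] At the beginning of round 1, these $n+1$ addresses $s_0,\dots,s_n$ satisfy $s_g-s_{g-1}\ge L_g$. At the end of round $m$ they are $s_0-1,s_1,\dots,s_{n-1},s_n+1$.
\end{itemize}

A schedule from $u$ to $u'$ is a delivery. The courier is the $c$, and its address is the number of $a$'s before it. The parcels are the $b$'s. The address of a $b$ is the number of $a$'s before it, less 1 if it comes after the $c$. Then $s-\gamma+1$ is 1 throughout the first cycle in~\eqref{eq-moves} and 0 throughout the second, which gives (D2). Carrying a $b$ past an $a$ costs 1, which gives (D3). The addresses in (D4) count the $a$'s before each $b$ in $u_k$, and the remaining conditions are immediate.

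Now consider any delivery in which every round costs at most $W^*$. At each moment one parcel is the courier's {\em partner}. At the beginning of a round this is the first parcel. Whenever a move is about to involve a parcel other than the partner, that parcel becomes the partner, and we say that a {\em hand-off} occurs. By (D1), the old and new partners are the two neighbors of the courier.

The parcels other than the partner, taken in order, are said to occupy {\em depots} $0,\dots,n$. From now on $s_i$ denotes the current address of the parcel in depot $i$. In a hand-off the old partner replaces the new partner in one depot, and the other depots are unaffected. Define the {\em load} $\lambda\in\{0,1\}$ to be the value of $s-\gamma+1$ for the partner. It is 1 at the beginning and end of every round. A move changes neither the load nor any $s_i$, while a hand-off at depot $i$ changes $s_i$ by
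\begin{equation}\label{eq-load}
\lambda_{\rm before}-\lambda_{\rm after}.
\end{equation}

Within a round, call a maximal sequence of successive hand-offs at one depot a {\em stop}. If we number the parcels $0,\dots,n+1$, the partner changes between $i$ and $i+1$ precisely at depot $i$. So the first stop of a round is at depot 0, the last is at depot $n$, and successive stops are at neighboring depots. The moves between successive stops at depots $g-1$ and $g$, in either order, form a {\em trip across gap $g$}. In each round each gap is crossed an odd number of times.

We first show that all trips are long. The changes~\eqref{eq-load} telescope, so throughout a stop $s_i$ stays within 1 of the value it had before the stop. Hence during the first $M$ stops of the delivery each $s_i$ stays within $M$ of its initial value. On a trip across gap $g$, the partner's address passes from a value taken by $s_{g-1}$ to a value taken by $s_g$, or the reverse. By (D3) and (D5), a trip across gap $g$ between two of the first $M$ stops costs at least
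\begin{equation}\label{eq-trip}
L_g-2M-2,
\end{equation}
which exceeds $K/2$. If there were as many as $M$ stops, there would be at least $M-m$ such trips, of total cost at least $(M-m)K/2>mW^*$. This is impossible. So there are fewer than $M$ stops, and~\eqref{eq-trip} is a lower bound for every trip.

Let $I_k$ be the set of gaps that are crossed at least three times in round $k$. If the sizes $p_g$ with $g\in I_k$ summed to $B+1$ or more, then by~\eqref{eq-trip} round $k$ would cost at least
$$(S+2B+2)K-3n(2M+2)>W^*.$$
So these sizes sum to at most $B$.

Lastly, fix a gap $g$ and consider the sum $s_g+\dots+s_n$. In a round that crosses gap $g$ only once, the stops at depots $g,\dots,n$ are exactly the stops after that trip. By~\eqref{eq-load} the round changes the sum by $\lambda-1\le0$, where $\lambda$ is the load during the trip. But by (D5) the whole delivery increases the sum by 1. So $g$ belongs to some $I_k$, and we put item $g$ in bin $k$. This proves:

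\bigskip

{\bf Theorem 2}: If there is a delivery in which every round costs at most $W^*$, then the items can be packed. More precisely, the sets $I_1,\dots,I_m$ cover $\{1,\dots,n\}$, and each has total size at most $B$.

\section{The complexity of tribone tilings} \label{sec-hard}

The region $R(u,u',m,W)$ can be constructed in time polynomial in $S$, $m$, and $B$. If the items can be packed, then section~\ref{sec-pack} and Theorem 1 give a tiling. If there is a tiling, then Theorems 1 and 2 give a packing. Since a proposed tiling is easy to check, we conclude:

\bigskip

{\bf Theorem 3}: It is NP-complete to decide whether a convex region in the hexagonal grid can be tiled by bones.

\bigskip

We record two consequences of the construction. For the first, replace each cell $(x,y)$ by the rectangle $[x,x+2]\times[y,y+1]$. Our region becomes a skew Young diagram. The three bones become three hexominoes, namely a horizontal bar and two mirror-image staircases made of three horizontal dominoes. Each hexomino meets each row in an interval of even length. So in any tiling of the diagram by translates of these hexominoes, the tiles are aligned with the rectangles and come from bones.

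\bigskip

{\bf Corollary 1}: There are three hexominoes for which it is NP-complete to decide whether a skew Young diagram can be tiled by their translates.

\bigskip

For the second, take $n=m=2$ and $p_1=p_2=B=1$, and let $K$ tend to infinity through even values. The region has diameter $O(K)$, and $W=5K+7$. By Theorem 2, every tiling has $I_1=\{1\}$ or $I_1=\{2\}$.

Whether a given bone makes a move of cost 1 in round 1 depends only on its position and orientation. Let $X$ be the number of such bones in a tiling that are centered in the lowest $K$ rows. The row of a parcel differs from its address by $O(1)$, so the trips counted in section~\ref{sec-courier} show that $X\ge3K-O(1)$ if $I_1=\{1\}$. If $I_1=\{2\}$, at least $3K-O(1)$ of the cost of round 1 is incurred in higher rows, so $X\le2K+O(1)$. The tilings built from the two packings have $X=3K+O(1)$ and $X=K+O(1)$, so both cases occur.

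\bigskip

{\bf Corollary 2}: For arbitrarily large $K$ there is a convex region of diameter $O(K)$ whose bone tilings fall into two nonempty classes, such that tilings in different classes differ in at least $K-O(1)$ bones. In particular, no finite set of local moves connects the bone tilings of every convex region.

\section{Skew tetrominoes} \label{sec-skew}

In this section we associate with the same instance of bin packing a simply connected region $R'$ in the square grid, and we show that a tiling of $R'$ by skew tetrominoes gives a packing. The converse is proved in the next section.

Our rows will now be diagonals. The square $(t,t')\in\ZZ^2$ has {\em row} $y=t+t'$, {\em time} $t$, and {\em column} $x=t-t'=2t-y$. Its neighbors in row $y+1$ have times $t$ and $t+1$. A frontier lists the time of the first uncovered square in each row. The four orientations of the skew tetromino give two kinds of steps:
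\begin{itemize}
\item a {\em flat} tile adds 2 to each of two consecutive entries $(t,t)$ or $(t,t+1)$;
\item a {\em steep} tile adds 1 to each of four consecutive entries $(t,t,t+1,t+1)$ or $(t,t+1,t+1,t+2)$.
\end{itemize}
We will form $R'$ from the region between two frontiers by removing some {\em dents}. A dent at time $\tau$ consists of the squares with times $\tau$ and $\tau+1$ in a single row. We treat it as an extra tile in a fixed position, which changes one entry from $\tau$ to $\tau+2$.

Order the tiles of a tiling, including the dents, by the mean $\bar x$ of the columns of their squares. In each row that a tile meets, its first square has column at most $\bar x+\frac12$ and its last square has column at least $\bar x-\frac12$. So $\bar x$ increases strictly from tile to tile along every row, and the tiles can be laid in this order.

Call a row {\em marked} if its entry is odd. Flat tiles and dents do not change the marks. Writing 1 for a marked row, a steep tile acts by
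\begin{equation}\label{eq-marks}
1100\leftrightarrow0011\qquad\mbox{or}\qquad1001\leftrightarrow0110 .
\end{equation}
Call the marks in even rows parcels and the marks in odd rows couriers. A steep tile moves one parcel and one courier by two rows each. Marks of the same kind never pass one another. A mark that moves up has its entry increased by 2, and a mark that moves down keeps its entry. In both cases its column increases by 2.

Group the rows into {\em strips}, strip $j$ consisting of rows $2j$ and $2j+1$. Label a strip by its marks, lower row first:
$$a=00,\qquad b=10,\qquad c=01,\qquad d=11.$$
A strip is {\em tight} if its upper entry minus its lower entry is 0 or 1. For even $T$, a strip is {\em at time $T$} if it is tight and its lower entry is $T$ or $T+1$. The label and the time determine both entries.

With $u$, $u'$, $N$, and $K$ as in section~\ref{sec-pack}, put
$$Q=50n,\qquad \Lambda=2K+3Q,\qquad J=S+B,\qquad T_k=kJ\Lambda.$$
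We use strips $0,\dots,N+2m-1$. The $k$th entrance consists of strips $2(m-k)$ and $2(m-k)+1$, the $k$th exit lies $N$ strips higher, and the $k$th window runs from the entrance through the exit. The region $R'$ is specified as follows.
\begin{itemize}
\item The left frontier has labels $(da)^m u$. The $k$th entrance is at time $T_{k-1}$, and the other strips are at time 0.
\item The right frontier has labels $u'(da)^m$. The $k$th exit is at time $T_k$, and the other strips are at time $T_m$.
\item For each $k$ and each $T=T_{k-1}+j\Lambda$ with $0\le j<J$, there is a dent at time $T+2K+Q$ in the top row of the $k$th window, and a dent at time $T+2K+2Q$ in its bottom row.
\end{itemize}

Each strip of the plane is a staircase path of squares. Before the dents are removed, the region meets each of its strips in a subpath, and consecutive subpaths touch. Each dent occurs at a time when the next row outside its window is absent from the region, and the next strip inside the window is present and has no dents. So both $R'$ and its complement are edge-connected, and $R'$ is simply connected. Its size is polynomial in $S$, $m$, and $B$.

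Suppose $R'$ has a tiling. Let round $k$ consist of the steep tiles that move the $k$th courier from the top, and give each of them cost 1. Let $e=4(m-k)$ be the bottom row of the $k$th window. The courier starts in row $e+1$ with entry $T_{k-1}+1$ and finishes in row $e+2N+1$ with entry $T_k+1$. Its column never decreases, so the squares of the tiles in round $k$ satisfy
$$2T_{k-1}-e\;\le\;x\;\le\;2T_k-e-2N+2 .$$
These ranges are disjoint for different $k$. Squares of $R'$ below the window have $x>2T_k-e$, and those above it have $x<2T_{k-1}-e$. Just as in section~\ref{sec-regions}, it follows that the rounds happen one after another, and that round $k$ changes the labels in its window from $da\,u_{k-1}$ to $u_k\,da$. Here $u=u_0,\dots,u_m=u'$ are words in $a$ and $b$.

Number the strips of the window from 0. Let the address of the courier be the number of its strip. Let the address of a parcel be the number of its strip, less 2 if it lies above the courier. In~\eqref{eq-marks}, the row of the parcel minus the row of the courier is $-1$, $3$, $1$, or $-3$, and it is unchanged mod 4. The quantity $s-\gamma+1$ is 1 in the first two cases and 0 in the last two, which gives (D2). A steep tile moves its parcel by one strip, which gives (D3). The addresses in (D4) are the positions of the $b$'s in $u_k$, and the remaining conditions are immediate. So we have a delivery.

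In one round the courier's entry increases by $J\Lambda$. It therefore moves up at most $J\Lambda/2$ times, and it moves down $N$ fewer times than it moves up. The cost of the round is at most
$$J\Lambda-N\le(S+2B)K+150n(S+B)\le W^*.$$
By Theorem 2, the items can be packed.

\section{Constructing a tetromino tiling} \label{sec-construct}

We now assume that the items can be packed and construct a tiling of $R'$, one window at a time. Let $F$ denote the largest entry in the current window. Between operations all strips will be tight. Flat tiles can advance a tight strip to any later tight position with the same label.

Each line of the following table shows the effect of one steep tile. Vertical bars separate strips.
$$\begin{array}{lll}
da\to ad & (t,t\mid t{+}1,t{+}1) & \to\ (t{+}1,t{+}1\mid t{+}2,t{+}2)\\[2pt]
bc\leftrightarrow cb & (t,t{+}1\mid t{+}1,t{+}2) & \to\ (t{+}1,t{+}2\mid t{+}2,t{+}3)\\[2pt]
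dab\to bda & (t,t\mid t{+}1,t{+}1\mid t{+}2,t{+}3) & \to\ (t,t{+}1\mid t{+}2,t{+}2\mid t{+}3,t{+}3)\\[2pt]
acb\to cba & (t,t\mid t,t{+}1\mid t{+}1,t{+}2) & \to\ (t,t{+}1\mid t{+}1,t{+}2\mid t{+}2,t{+}2)
\end{array}$$
To carry out one of these rules, choose $t\in\{F,F+1\}$ with the parity that the labels require, advance the strips to the position shown, and lay the tile. This increases $F$ by at most 4.

A run of $j$ applications of $da\to ad$ can use the values $t,t+2,t+4,\dots$, so it increases $F$ by at most $2j+1$. A run of applications of $acb\to cba$ can use the same $t$ throughout, so it increases $F$ by at most 4 however long it is.

Two more rules use the dents. To {\em level} the window is to advance its strips until every entry exceeds the one below it by 0 or 1. The result is determined by the labels and any one entry. Since the window has $n+3$ marked rows, its top and bottom entries then differ by at most $2n+6$.

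The {\em top rule} is $ada\to cab$. It uses a dent in the top row at an even time $\tau\ge F+2n+6$. Level the window so that the top entry, which is unmarked, equals $\tau$. The strips $ada$ now read $(t,t\mid t{+}1,t{+}1\mid t{+}2,t{+}2)$. Lay a steep tile on the middle four rows. The window has an odd number of rows above this tile. Add 2 to all of them, using flat tiles on consecutive pairs and the dent on the top row. The three strips now read $(t,t{+}1\mid t{+}2,t{+}2\mid t{+}3,t{+}4)$. All strips are tight, and $F=\tau+2$.

The {\em bottom rule} is $cab\to ada$. It uses a dent in the bottom row at an even time $\tau\ge F$, and requires that row to be unmarked. Level the window so that the bottom entry equals $\tau$. The strips $cab$ now read $(t,t{+}1\mid t{+}2,t{+}2\mid t{+}3,t{+}4)$. Lay a steep tile on the middle four rows, and add 2 to all rows of the window below it, using flat tiles and the dent. The three strips now read $(t{+}2,t{+}2\mid t{+}3,t{+}3\mid t{+}4,t{+}4)$. All strips are tight, and $F\le\tau+2n+8$.

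In round $k$ the block $da$ travels through $u_{k-1}$. It passes an $a$ by the rule $da\to ad$, and it passes a $b$ by the rule $dab\to bda$. Say that the block is at {\em checkpoint} $g$ when it has just passed the $b$ numbered $g$ and one further $a$. For each item $g$ in bin $k$, on first reaching checkpoint $g$ we make the following detour:
\begin{align*}
ab\,a^L\,b\,ada
&\;\to\;ab\,a^L\,b\,cab &&\mbox{(top rule)}\\
&\;\to\;ab\,a^L\,cb\,ab &&(bc\to cb)\\
&\;\to\;ab\,cb\,a^{L+1}b &&\mbox{(a run of $acb\to cba$)}\\
&\;\to\;acb\,b\,a^{L+1}b &&(bc\to cb)\\
&\;\to\;cba\,b\,a^{L+1}b &&(acb\to cba)\\
&\;\to\;b\,cab\,a^{L+1}b &&(cb\to bc)\\
&\;\to\;b\,ada\,a^{L+1}b &&\mbox{(bottom rule).}
\end{align*}
The effect on the word through which $da$ is traveling is again~\eqref{eq-detour}, and the block is now back at checkpoint $g-1$. As in section~\ref{sec-pack}, gap $g$ always has length within 2 of $L_g$, and the word after round $m$ is $u'$. Because $u$ begins and ends with $a^2$, the lowest strip has label $a$ whenever the block is at or beyond checkpoint 0 or is making a detour, and every $u_k$ ends with $a$.

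It remains to fit all this to the dents. Cut each journey from checkpoint $g-1$ to checkpoint $g$ into $p_g$ {\em stages}, each passing at most $K+2$ letters $a$ and ending just after an $a$. Add the travel before checkpoint 0 to the first stage of the round, and the final travel after checkpoint $n$ to the last. Only the gaps in bin $k$ are traveled twice, so the round has at most $S+B=J$ stages. Append empty stages to make exactly $J$.

Each stage ends with $d$ between two $a$'s. If a detour is due at the end of a stage, we make it. If not, we apply the top rule and then at once the bottom rule, which leaves the labels unchanged. Either way the stage uses one top dent and one bottom dent.

Suppose that stage $j$ (counting from 0) begins with $F\le T+2$, where $T=T_{k-1}+j\Lambda$. Its travel consists of at most $K+6$ applications of $da\to ad$, in at most three runs, and at most two applications of $dab\to bda$. After these,
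$$F\le T+2K+25\le(T+2K+Q)-(2n+6),$$
so the top rule can use the dent at time $T+2K+Q$. The five middle lines of a detour increase $F$ by at most 20. So the bottom rule can use the dent at time $T+2K+2Q$, and afterwards
$$F\le T+2K+2Q+2n+8\le T+\Lambda .$$

By induction every dent is used, and round $k$ ends with $F\le T_k$. Flat tiles now complete the $k$th exit, and the next window has $F\le T_k+2$, as required. After round $m$, flat tiles complete the remaining strips. So $R'$ can be tiled. Together with the result of section~\ref{sec-skew}, this gives:

\bigskip

{\bf Theorem 4}: It is NP-complete to decide whether a simply connected region in the square grid can be tiled by congruent copies of the skew tetromino.

\section{Further questions} \label{sec-questions}

The regions in Theorem 3 have many sides, and the sizes of the items are written along their boundaries. Benzels have only six. Is there a polynomial-time test, or an arithmetic criterion like that of~\cite{KiPr}, for regions bounded by a fixed number of periodic paths?

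Tiling a finite region by translates of one tile is easy, since the first uncovered cell in lexicographic order always forces the next tile. Corollary 1 shows that the problem can be hard for simply connected regions and translates of three polyominoes. We do not know what happens for two.

If the triangular trihexes called stones are allowed along with bones, then neighboring letters $a$ and $b$ can be exchanged without the help of a courier, and our argument no longer applies. In particular Corollary 2 does not settle Problem 19 of~\cite{Pro2}, which asks whether the stones-and-bones tilings of a simply connected region are connected by moves that replace two tiles at a time. It would also be good to know whether the existence of such tilings can be decided in polynomial time.

Finally, we have not addressed the question in~\cite{KiPr} about frozen regions in random bone tilings of benzels. Corollary 2 shows that a Markov chain made of local moves on bones cannot sample the tilings of all convex regions. Does some finite set of local moves connect the bone tilings of every benzel?

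\end{document}
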